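\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sA}{\mathsf A}
\newcommand{\SNR}{\mathsf{SNR}}

\title{On the Optimal Order of the Capacity Gap for MIMO Interference Channels with Limited Receiver Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-user Gaussian interference channel with $M_i$ antennas at transmitter $i$, $N_i$ antennas at receiver $i$, and finite-capacity links between the receivers. Its capacity region is determined to within
\[
\min\{1.4\max(N_1,N_2),\ 3\min(N_1,N_2),\ 2\max(M_1,M_2)\}
\]
bits per user. This is smaller than the previous gap of $N_1+N_2$ bits for every antenna configuration. For single antennas it reduces the two-bit gap of Wang and Tse to $1.4$ bits. We show that the worst-case distance from our outer bound to the capacity region has order exactly $\min\{N_1,N_2,\max(M_1,M_2)\}$, and that it lies between $N$ and $1.4N$ when all nodes have $N$ antennas. We also obtain the generalized degrees of freedom region for arbitrary antenna numbers and link strengths.
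\end{abstract}

\section{Introduction}

The capacity region of the Gaussian interference channel (IC) is unknown, but it can be approximated uniformly in the channel gains. Etkin, Tse and Wang \cite{ETW} showed that a Han--Kobayashi scheme \cite{HK} comes within one bit of capacity for single antennas. Extensions to multiple-input multiple-output (MIMO) channels were given in \cite{TT,KV}.

Wang and Tse \cite{WT} added rate-limited links between the receivers and found the single-antenna capacity region to within two bits. In their protocol one receiver quantizes and bins its signal, and the other decodes and bins the common messages. Ashraphijuo, Aggarwal and Wang \cite{AAW} extended the protocol to MIMO channels and obtained a gap of $N_1+N_2$ bits. To our knowledge these are the smallest gaps known for the whole region.

This paper reduces both gaps and determines how the gap scales with the antenna numbers. Put
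\begin{equation}\label{eq:b}
b=\min\Big\{\tfrac75\max(N_1,N_2),\ 3\min(N_1,N_2),\ 2\max(M_1,M_2)\Big\},\qquad
\nu=\min\{N_1,N_2,\max(M_1,M_2)\}.
\end{equation}
We determine the capacity region to within $b\le3\nu$ bits. A weighted average of the first two entries gives $b\le\max(N_1,N_2)+\frac67\min(N_1,N_2)<N_1+N_2$. If one receiver has a single antenna, the gap is at most three bits, however large the other arrays are.

The scheme builds on the protocol of \cite{WT} and the power split of \cite{TT,KV,AAW}. Each common message gets an additional top layer that is relayed by partial decode-and-forward \cite{CEG}, a technique which also gives a small gap for the MIMO relay channel \cite{JK}. One of these layers frees the second receiver in the protocol from decoding the whole interfering common message. The other lets a large receiver decode before it quantizes, so that only a few dimensions have to be quantized. The private power is adapted to the target rates, and the losses from quantization and from private interference are estimated together. Finally, we add a new pair of constraints to the outer bound.

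In the other direction, we show that our outer bound can be $\nu/10$ bits from capacity for every antenna configuration, and $N$ bits from capacity when all nodes have $N$ antennas. The first statement rests on a relay bound of Wu and \"Ozg\"ur \cite{WO}. The second uses a genie introduced by Nam \cite{Nam}, who showed that the bound of \cite{ETW} is loose at high signal-to-noise ratio (SNR), together with Costa's concavity theorem \cite{Costa}. Thus the order of $b$ is optimal for this outer bound. We do not determine the best constant. In particular, we do not prove that one bit suffices for single antennas.

The generalized degrees of freedom (GDoF) were found in \cite{AAW} for equal antenna numbers and symmetric links, and general antenna numbers were left open. We give the GDoF region in the general case.

Section II describes the model. Section III states the capacity results and outlines the scheme. Section IV treats the degrees of freedom (DoF) and the GDoF, and Section V concludes. The proofs are in Appendices A--D.

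\section{Channel Model and Preliminaries}

Throughout, $\{i,j\}=\{1,2\}$, logarithms are to base two, and $|A|$ denotes a determinant. Receiver $j$ observes
\[
Y_j=H_{1j}X_1+H_{2j}X_2+Z_j,
\]
where $H_{ij}\in\mathbb C^{N_j\times M_i}$ is fixed, known to all nodes, and includes the link gain. The noises $Z_j\sim\mathsf{CN}(0,I)$ are independent across receivers and time. The time average of $\mathbb E\|X_i\|^2$ is at most one. Receiver $i$ can send to receiver $j$ over a noiseless link of capacity $C_{ij}$, using any causal function of what it has received. The messages are independent, and receiver $i$ must decode message $i$. The capacity region $\mathbb C_{RC}$ is closed and convex.

\begin{definition}
A region $\mathcal R\supseteq\mathbb C_{RC}$ is within $b$ bits of capacity if $((R_1-b)^+,(R_2-b)^+)\in\mathbb C_{RC}$ for every $(R_1,R_2)\in\mathcal R$.
\end{definition}

Write $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$. Let $\tilde S_i=H_{ij}X_i+\tilde Z_j$, where $\tilde Z_j$ is an independent copy of $Z_j$. We often use two standard facts without comment. First, $I(A;B|C)\ge I(A;B)$ when $A$ and $C$ are independent, and the same holds conditionally. Second, a Gaussian conditional covariance is a monotone and positively homogeneous function of the joint covariance.

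\section{Inner and Outer Bounds on Capacity Region}

For independent inputs $X_i\sim\mathsf{CN}(0,Q_i)$, define
\begin{equation}\label{eq:terms}
\begin{aligned}
a_i&=I(X_i;Y_i|X_j,\tilde S_i),& d_i&=I(X_i;Y_i|X_j),& f_i&=I(X_i;Y|X_j),\\
e_i&=I(X;Y_i|\tilde S_i),& g_i&=I(X;Y_i),& w_0&=I(X;Y),\\
w_i&=I(X;Y|\tilde S_i),& w_i^+&=d_j+N_i+I(X;Y_i|Y_j,\tilde S_i).
\end{aligned}
\end{equation}
These are explicit log-determinants, and $f_i=a_i+I(X_i;\tilde S_i)$. Let $\mathcal R_o(Q_1,Q_2)$ consist of the nonnegative pairs that satisfy, for both choices of $(i,j)$,
\begin{align}
R_j&\le\min\{d_j+C_{ij},\ f_j\},\label{eq:o1}\\
R_1+R_2&\le\min\{e_1+e_2+C_{12}+C_{21},\ a_i+g_j+C_{ij},\ w_0\},\label{eq:o2}\\
R_i+2R_j&\le g_j+C_{ij}+\min\{a_j+e_i+C_{ji},\ w_i,\ w_i^+\}.\label{eq:o3}
\end{align}
Let $\mathcal R_o$ be the union of these regions over $Q_i\succeq0$ with $\operatorname{tr}Q_i\le1$.

\begin{theorem}\label{thm:main}
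For all channel matrices and link capacities, $\mathcal R_o$ contains $\mathbb C_{RC}$ and is within $b$ bits of capacity, where $b$ is given by \eqref{eq:b}.
\end{theorem}

\emph{Remark:} With $Q_i=I$ and the terms $w_i^+$ deleted, \eqref{eq:o1}--\eqref{eq:o3} are the ten bounds of \cite{AAW}. The scheme there transmits with covariance $I$, so its gap must be read under the constraint $Q_i\preceq I$. Under a trace constraint, two noninterfering $M\times M$ links can already lie $M\log M$ bits below those bounds. The union over covariances removes this loss. Our proof also covers the constraint $Q_i\preceq I$, for which the union equals $\mathcal R_o(I,I)$.

\textbf{Outer Bound:} The proof is in Appendix A. Only the constraints containing $w_i^+$ are new. They are needed only for the entry $3\min(N_1,N_2)$ in \eqref{eq:b}. The term $w_i$ may waste one bit for each antenna of receiver $j$, and $w_i^+$ avoids this by using a genie of dimension at most $N_i$.

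\textbf{Inner Bound:} We describe the strategy that favors user 2. It is time-shared with its mirror image. The proof is in Appendix B.

\emph{1) Transmission Scheme:} Each transmitter superposes three Gaussian layers,
\[
X_1=\underbrace{W+W'}_{U_1}+X_{1p},\qquad X_2=\underbrace{V+V'}_{U_2}+X_{2p}.
\]
Here $U_i$ is the common signal, $W$ and $V$ are the top layers, and the private signal $X_{ip}$ reaches the other receiver below the noise level.

\emph{2) Cooperation Protocol:} Receiver 2 decodes $W$ and quantizes a linear function of $Y_2$. It sends a bin index of the pair formed by the message of $W$ and the quantization index. Receiver 1 decodes its own message, without having to identify $U_2$. It then removes $X_1$, decodes $V$, and sends a bin index of the messages of $U_1$ and $V$. Receiver 2 finally decodes its own message.

The next theorem, proved in Appendix C, limits any further improvement.

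\begin{theorem}\label{thm:lower}
Fix the antenna numbers. If $\mathcal R_o$ is within $b'$ bits of capacity for all channel matrices and link capacities, then
\[
b'\ge\min\{M_1,M_2,N_1,N_2\}\qquad\text{and}\qquad b'\ge\nu/10 .
\]
\end{theorem}

Hence the least valid gap for $\mathcal R_o$ lies in $[\nu/10,3\nu]$ for every configuration. It lies in $[N,1.4N]$ when $N_1=N_2=N\le\min(M_1,M_2)$.

\section{DoF and GDoF Regions}

Let $H_{ij}=\SNR^{\alpha_{ij}/2}\bar H_{ij}$ and $C_{ij}=\beta_{ij}\log\SNR$, with $\alpha_{ij},\beta_{ij}\ge0$. The GDoF region is the limit of $\mathbb C_{RC}/\log\SNR$. The DoF region is the case in which every $\alpha_{ij}=1$.

For a set $\mathcal A\subseteq\{11,12,21,22\}$ of links, let $\Lambda(\mathcal A)$ be the maximum of $\sum_{kl}\alpha_{kl}z_{kl}$ over $z\ge0$ supported on $\mathcal A$, subject to
\[
z_{k1}+z_{k2}\le M_k,\qquad z_{1l}+z_{2l}\le N_l\qquad(k,l=1,2).
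\]
Let $\Lambda_i$ be the same maximum with all four links allowed, and with the constraint $z_{1j}+z_{2j}\le N_j$ relaxed to $z_{1j},z_{2j}\le N_j$.

\begin{theorem}\label{thm:gdof}
For almost all $(\bar H_{ij})$, the GDoF region is given by \eqref{eq:o1}--\eqref{eq:o3} with $w_i^+$ deleted, $C_{ij}$ replaced by $\beta_{ij}$, and
\begin{gather*}
d_i=\Lambda(ii),\qquad f_i=\Lambda(ii,ij),\qquad g_i=\Lambda(ii,ji),\qquad w_0=\Lambda(11,12,21,22),\\
a_i=\Lambda(ii,ij)-\Lambda(ij),\qquad e_i=\Lambda(ii,ij,ji)-\Lambda(ij),\qquad w_i=\Lambda_i-\Lambda(ij).
\end{gather*}
\end{theorem}

The proof is in Appendix D.

\emph{Remark:} Take $M_i=3$, $N_i=2$ and $\alpha_{ij}=\beta_{ij}=1$. Then $(a_i,d_i,e_i,f_i,g_i,w_0,w_i)=(1,2,2,3,2,4,4)$, and the DoF pair $(3,1)$ is achievable. The DoF region stated in \cite{AAW} excludes this pair. Its evaluation of $w_i$ omits the streams that transmitter $i$ can null at receiver $j$.

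\section{Conclusions}

We have approximated the capacity region of the MIMO IC with limited receiver cooperation with a gap whose dependence on all four antenna numbers is optimal, up to a constant factor, for the outer bound used. The GDoF region follows for general antenna numbers and link strengths. For equal arrays, the best constant is between $1$ and $1.4$ bits per antenna. Whether it equals one remains open.

\appendices

\section{Proof of Outer Bound for Theorem \ref{thm:main}}

Take a reliable sequence of codes of length $\ell$. Let $Q_i$ be the time average of the covariance of $X_i$, and pass to a subsequence along which it converges. In this appendix the variables are sequences of length $\ell$, and $o(\ell)$ terms are omitted.

Each mutual information in \eqref{eq:terms} equals $h(A|B)$ minus a noise entropy, where $A$ and $B$ are linear in the inputs and noises. If $G$ is the regression matrix of $A$ on $B$ for Gaussian inputs, then $h(A|B)\le\sum_t h(A(t)-GB(t))$. The maximum entropy property and concavity of the log-determinant therefore bound each such mutual information by $\ell$ times its Gaussian value.

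Put $S_i=H_{ij}X_i+Z_j$ and $\sigma_i=I(X_i;S_i)=I(X_i;\tilde S_i)$. The cooperation messages are functions of $Y$. As in \cite{WT}, Fano's inequality and the chain rule give
\begin{align}
\ell R_j&\le I(X_j;Y_j)+\ell C_{ij}=I(X;Y_j)-\sigma_i+\ell C_{ij},\label{eq:F1}\\
I(X;Y_j)&\le\min\{\ell g_j,\ \sigma_j+\ell e_j\},\label{eq:F2}\\
\ell R_j&\le I(X_j;Y|X_i)\le\min\{\ell f_j,\ \sigma_j+\ell a_j\},\label{eq:F3}\\
\ell(R_1+R_2)&\le I(X;Y)\le\min\{\ell w_0,\ \sigma_i+\ell w_i\}.\label{eq:F4}
\end{align}
In \eqref{eq:F3} we used that $(X,Y_j,S_j)$ and $(X,Y_j,\tilde S_j)$ have the same law.

Since $I(X_j;Y_j)\le\ell d_j$, we obtain \eqref{eq:o1}. The first bound in \eqref{eq:o2} is the sum of \eqref{eq:F1} for both users, estimated with $e_1$ and $e_2$. The second is \eqref{eq:F1} for user $j$ plus \eqref{eq:F3} for user $i$, and the third is in \eqref{eq:F4}. The first bound in \eqref{eq:o3} is the sum of \eqref{eq:F1} for both users, estimated with $g_j$ and $e_i$, and \eqref{eq:F3} for user $j$. The second is \eqref{eq:F1} plus \eqref{eq:F4}. The third follows in the same way from the next lemma.

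\begin{lemma}
$I(X;Y)\le\sigma_i+\ell w_i^+$.
\end{lemma}

\begin{proof}
For Gaussian inputs, the coefficient of $\tilde S_i$ in $\mathbb E[Y_i|Y_j,\tilde S_i]$ has rank at most $N_i$. Let the rows of $\Psi$ be an orthonormal basis of its row space, and put $S'=\Psi\tilde S_i$. For Gaussian inputs, $h(Y_i|Y_j,S')=h(Y_i|Y_j,\tilde S_i)$. For the code, therefore,
\[
I(X;Y_i|Y_j,S')\le\ell(w_i^+-d_j-N_i).
\]
Moreover,
\[
I(X;Y_j,S')=I(X_j;Y_j,S')+I(X_i;S_i,S')\le I(X_j;Y_j|X_i)+\sigma_i+I(X_i;S'|S_i).
\]
The first term on the right is at most $\ell d_j$. The last is at most $h(S'-\Psi S_i)-h(\Psi\tilde Z_j)\le\ell N_i$. Adding the two displays proves the lemma.
\end{proof}

\section{Proof of Achievability for Theorem \ref{thm:main}}

Fix $Q_1,Q_2$. Replacing $H_{ij}$ by $H_{ij}Q_i^{1/2}$, we may assume that $X_i\sim\mathsf{CN}(0,I)$. Let
\[
K_i^*=\Cov(X_i|\tilde S_i)=(I+H_{ij}^\dagger H_{ij})^{-1}.
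\]

\subsection{An achievable region}

The six layers are independent Gaussian vectors. Write $K_i=\Cov X_{ip}$ and $\delta_i=\log|I+H_{ij}K_iH_{ij}^\dagger|$.

We always choose $K_2$ as follows. Let the columns of $O$ be an orthonormal basis of the orthogonal complement of the kernel of $H_{22}(K_2^*)^{1/2}$. Put $\Phi=(K_2^*)^{1/2}O$ and $K_2=\Phi\Phi^\dagger$. The number $m$ of columns of $\Phi$ is at most $\min(M_2,N_2)$. With $\Theta=\Phi^\dagger H_{21}^\dagger H_{21}\Phi$, we have
\begin{equation}\label{eq:K2}
K_2\preceq K_2^*,\qquad H_{22}K_2=H_{22}K_2^*,\qquad \Phi^\dagger\Phi+\Theta=I_m,\qquad \delta_2\le\min(M_2,N_1,N_2).
\end{equation}

The top layer $W$ will be a linear function of $X_1$ and also of $U_1$. Receiver 2 transforms $Y_2$ linearly and invertibly into a pair $(T,Y^\circ)$. We require two conditions.
\begin{itemize}
\item[(A1)] $W$ is independent of $(Y_1,U_2)$ given $Y_2$.
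\item[(A2)] $Y^\circ$ is independent of $(U_1,X_1,V,U_2,Y_1,T)$ given $W$.
\end{itemize}
Both hold if $W=0$ and $T=Y_2$. The quantizer is $\hat Y=T+\hat Z$, with independent $\hat Z\sim\mathsf{CN}(0,\Delta)$. Put $\tilde Y=(\hat Y,Y^\circ)$ and
\[
\xi=I(\hat Y;Y_2|X_1,U_2,Y_1),\quad
\kappa=h(\hat Y|U_1,U_2)-h(T|U_1,U_2),\quad
\kappa'=h(\hat Y|X_1,Y_1)-h(T|X_1,Y_1).
\]
Adding independent noise cannot decrease entropy. Together with (A2), this gives
\begin{align}
I(U_1,U_2;\tilde Y|\sA)&\ge I(U_1,U_2;Y_2|\sA)-\kappa&&\text{for }\sA\subseteq\{U_1,V,U_2\},\label{eq:kappa}\\
I(X_1;Y_1,\tilde Y|\sA)&\ge I(X_1;Y|\sA)-\kappa'&&\text{for }\sA\in\{\emptyset,U_1\}.\label{eq:kappap}
\end{align}

Define $c=(C_{21}-\xi)^+$ and
\begin{gather*}
\omega_1=I(W;Y_2),\quad \omega_2=I(V;Y_1|X_1),\quad B=I(U_2;Y_1|X_1),\quad J=I(U_2;Y_2),\\
A_i=I(X_i;Y_i|U_1,U_2),\qquad \Pi=\omega_2+I(X_2;Y_2|U_1,V),\\
D_2=I(X_2;Y_2|U_1)+C_{12},\qquad G_2=I(U_1,X_2;Y_2)+C_{12},\\
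\psi(\sA)=\min\{I(X_1;Y_1|\sA)+c,\ I(X_1;Y_1,\tilde Y|\sA)\},\qquad D_1=\psi(U_2),\qquad G_1=\psi(\emptyset)+B,\\
E_1=\min\Big\{I(X_1;Y_1|U_1)+B+c,\ \max\{I(X_1;Y_1,\tilde Y|U_1)+B,\ A_1+J-\kappa\}\Big\}.
\end{gather*}
Note that $E_1\ge\psi(U_1)+B$.

We choose $\Cov V$ to maximize $\Pi$ over the compact set $0\preceq\Cov V\preceq I-K_2$. Comparison with $V=0$ and with $V=U_2$ shows that
\begin{equation}\label{eq:V}
\omega_2\ge I(V;Y_2|U_1)\ge I(V;Y_2),\qquad \Pi\ge A_2+\max\{B,J\}.
\end{equation}
Also, (A1) gives
\begin{equation}\label{eq:W}
I(W;Y|\sA)\le I(W;Y,U_2)=\omega_1\qquad\text{for }\sA\in\{\emptyset,V,U_2\}.
\end{equation}

\begin{lemma}\label{lem:code}
A nonnegative pair $(r_1,r_2)$ with $r_2\le\min\{D_2,\Pi\}$ is achievable if $r_1=0$, or if
\begin{gather}
r_1+r_2\le A_1+G_2,\qquad r_1+r_2\le A_2+G_1,\label{eq:Psum}\\
r_1+2r_2\le A_2+G_2+E_1,\label{eq:Ptri}\\
r_2\ge A_2+J,\qquad r_1\le D_1.\label{eq:Pextra}
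\end{gather}
\end{lemma}

\begin{proof}
Suppose first that $r_1>0$. Take the common rates
\[
y=r_2-A_2\ge J,\qquad x=\min\big\{r_1,\ \max\{0,\ r_1-A_1,\ r_1+y-E_1\}\big\}.
\]
The hypotheses and $D_2\le G_2$ imply
\begin{equation}\label{eq:split1}
r_1\le D_1,\qquad r_1+y\le G_1,\qquad r_2+x\le G_2.
\end{equation}
Unless $x=r_1$, we also have
\begin{equation}\label{eq:split2}
r_1-x\le A_1,\qquad r_1-x+y\le E_1.
\end{equation}
Give the layers of user 1 the rates $\min(x,\omega_1)$, $(x-\omega_1)^+$ and $r_1-x$. Give those of user 2 the rates $\min(y,\omega_2)$, $(y-\omega_2)^+$ and $r_2-y$.

Use random superposition codebooks, a quantization codebook of rate just above $I(\hat Y;Y_2)$, random binning, and the protocol of Section III with joint typicality decoding. The two rounds take place during the next two blocks, which costs nothing asymptotically. We use the standard covering, Markov and packing lemmas and their extension to Gaussian alphabets \cite{EK}.

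We classify errors by the first wrong layer of each user. A layer of rate zero cannot be the first wrong layer. It suffices to verify non-strict inequalities, since every positive layer rate can be reduced slightly. The layers $W$ and $V$ have rates at most $\omega_1$ and $\omega_2$, so their single-user decoding steps succeed.

\emph{Receiver 1.} Let $\sA_1\in\{\emptyset,W,U_1\}$ and $\sA_2\in\{\emptyset,V,U_2\}$ be the correct parts of a candidate. The rates of the remaining parts are, respectively,
\[
\rho_1=r_1,\ r_1-\omega_1,\ r_1-x\qquad\text{and}\qquad \rho_2=y,\ y-\omega_2,\ 0.
\]
The middle cases occur only if the corresponding middle layer has positive rate.

A wrong quantization index contributes the factor
\[
2^{\ell(I(\hat Y;Y_2)-C_{21}-I(\hat Y;X_1,U_2,Y_1))}=2^{-\ell(C_{21}-\xi)}
\]
to the union bound. A correct index paired with a wrong message of $W$ contributes at most $2^{-\ell C_{21}}$. Hence the following conditions suffice:
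\begin{align}
\rho_1+\rho_2&\le I(X_1,U_2;Y_1|\sA_1,\sA_2)+c,\label{eq:R1a}\\
\rho_1+\rho_2&\le I(X_1,U_2;Y_1,\tilde Y|\sA_1,\sA_2)\qquad(\sA_1\ne\emptyset).\label{eq:R1b}
\end{align}
In \eqref{eq:R1b} we replaced $\hat Y$ by $\tilde Y$, which changes nothing by (A2). If $c=0$, receiver 1 ignores the link and needs only \eqref{eq:R1a}.

By \eqref{eq:W}, the conditions for $\sA_1=W$ follow from the same two inequalities for $\sA_1=\emptyset$. So we check both inequalities for $\sA_1\in\{\emptyset,U_1\}$. If $\sA_2=U_2$, they follow from $r_1\le D_1$ and $r_1-x\le A_1$.

Let $\sA_2\in\{\emptyset,V\}$, and let $\mathsf O$ be $Y_1$ or $(Y_1,\tilde Y)$. Then
\[
I(X_1,U_2;\mathsf O|\sA_1,\sA_2)\ge I(X_1;\mathsf O|\sA_1)+I(U_2;Y_1|X_1,\sA_2)
=I(X_1;\mathsf O|\sA_1)+B-(y-\rho_2).
\]
By \eqref{eq:kappa} and \eqref{eq:V}, we also have
\[
I(X_1,U_2;Y_1,\tilde Y|U_1,\sA_2)\ge A_1+I(U_2;Y_2|U_1,\sA_2)-\kappa\ge A_1+J-\kappa-(y-\rho_2).
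\]
Thus the remaining conditions follow from $r_1+y\le G_1$ and $r_1-x+y\le E_1$. If $x=r_1$, the case $\sA_1=U_1$ does not occur, so \eqref{eq:split2} is not needed.

\emph{Receiver 2.} It knows $W$. Let $\sA_2\in\{\emptyset,V,U_2\}$ be the correct part of a wrong candidate for its message. The remaining rate is $\rho=r_2$, $r_2-\omega_2$ or $r_2-y$, respectively. If the candidate for $U_1$ is correct, the three conditions are
\[
r_2\le D_2,\qquad r_2\le\Pi,\qquad r_2-y\le A_2,
\]
where the bin index helps only in the first. All three hold. If the candidate for $U_1$ is wrong, the condition is
\[
\rho+x-\omega_1\le I(U_1,X_2;Y_2|W,\sA_2)+C_{12}=G_2-I(\sA_2;Y_2)-I(W;Y_2|\sA_2).
\]
We have $\rho\le r_2-I(\sA_2;Y_2)$ by \eqref{eq:V} and $y\ge J$. So this condition follows from \eqref{eq:W} and $r_2+x\le G_2$.

If $r_1=0$, take $x=0$ and $y=(r_2-A_2)^+$. Receiver 1 then only has to decode $V$, and only the first three conditions at receiver 2 remain.
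\end{proof}

\subsection{Comparison with the outer bound}

Put
\[
\mathcal L=\delta_2+\max\{\delta_1+\xi,\ \delta_1+\kappa,\ \kappa'+a_2-A_2\}.
\]
Suppose that $0\le\tau\le\tau'$ satisfy
\begin{equation}\label{eq:tau}
\log|I+H_{11}K_1H_{11}^\dagger|\ge a_1-\tau,\quad
I(X;Y_1|U_1)\ge e_1-\tau,\quad
I(X;Y|U_1)\ge\min\{w_1,w_1^+\}-\tau'.
\end{equation}

\begin{lemma}\label{lem:gap}
Assume that
\begin{equation}\label{eq:budget}
\delta_1\le b,\qquad \delta_1+\delta_2+\tau\le2b,\qquad \mathcal L\le2b,\qquad \mathcal L+\delta_1+\tau'\le3b.
\end{equation}
Let $R\in\mathcal R_o(Q_1,Q_2)$ and $r=R-(b,b)$, and suppose that $0\le r_2\le\Pi$. Then:
\begin{itemize}
\item[(i)] the pair $(0,r_2)$ is achievable;
\item[(ii)] if $r_1\ge0$ and $r_2=\Pi$, then $r$ is achievable;
\item[(iii)] if $r_1\ge0$ and $\tau=0$, then $r+s(-1,1)$ is achievable for some $s\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Evaluating the Gaussian entropies and using \eqref{eq:K2}, we get
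\begin{gather*}
A_1\ge a_1-\tau-\delta_2,\qquad A_2\ge a_2-\delta_1,\qquad B=f_2-a_2-\delta_2,\qquad I(X_1;Y_1|U_2)\ge d_1-\delta_2,\\
D_2\ge d_2+C_{12}-\delta_1,\qquad G_2=g_2+C_{12}-\delta_1,\qquad G_2-J=e_2+C_{12}-\delta_1.
\end{gather*}
For $\sA\in\{\emptyset,U_1\}$, we have
\[
I(X_1;Y_1|\sA)+B=I(X;Y_1|\sA)-\delta_2,\qquad I(X_1;Y|\sA)=I(X;Y|\sA)-f_2.
\]
With \eqref{eq:kappap}, these give
\[
A_2+\psi(\sA)+B\ge\min\{a_2+I(X;Y_1|\sA)+C_{21},\ I(X;Y|\sA)\}-\mathcal L.
\]
By \eqref{eq:o1}--\eqref{eq:o3}, \eqref{eq:tau} and \eqref{eq:budget}, the pair $r$ therefore satisfies $r_2\le D_2$, \eqref{eq:Psum} and \eqref{eq:Ptri}. This proves (i).

If $r_2=\Pi$, then \eqref{eq:V} gives $r_2\ge A_2+J$. With \eqref{eq:Psum}, it also gives $r_1\le G_1-B=\psi(\emptyset)\le D_1$. So \eqref{eq:Pextra} holds, which proves (ii).

Now let $\tau=0$. Since $\mathcal L\le2b$, three more inequalities hold:
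\begin{align}
r_1+r_2&\le A_1+G_2-\kappa,\label{eq:Q1}\\
r_1+r_2&\le E_1+G_2-J,\label{eq:Q2}\\
r_1+r_2&\le I(X_1;Y_1|U_2)+c+D_2.\label{eq:Q3}
\end{align}
Inequality \eqref{eq:Q1} comes from the bound $a_1+g_2+C_{12}$. Inequality \eqref{eq:Q2} comes from the bound $e_1+e_2+C_{12}+C_{21}$ for the first entry of $E_1$, and from \eqref{eq:Q1} for the second. Inequality \eqref{eq:Q3} comes from adding the bounds $d_1+C_{21}$ and $d_2+C_{12}$.

Move $r$ in the direction $(-1,1)$ until $r_1=0$, $r_2=\Pi$, $r_2=D_2$, or equality holds in \eqref{eq:Ptri}. All bounds on $r_1+r_2$ are preserved. In the first case Lemma \ref{lem:code} applies directly, and the second was treated above. It remains to verify \eqref{eq:Pextra} in the other two.

Suppose that $r_2=D_2$. Then $r_2\ge A_2+I(U_2;Y_2|U_1)\ge A_2+J$. By \eqref{eq:Q3}, $r_1\le I(X_1;Y_1|U_2)+c$. By \eqref{eq:Q1} and \eqref{eq:kappa},
\[
r_1\le A_1+I(U_1;Y_2)-\kappa\le A_1+I(U_1;\tilde Y|U_2)\le I(X_1;Y_1,\tilde Y|U_2).
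\]
Thus $r_1\le D_1$.

Suppose that \eqref{eq:Ptri} is an equality. Subtracting \eqref{eq:Q2} from it gives $r_2\ge A_2+J$. Subtracting it from the sum of the two inequalities in \eqref{eq:Psum} gives
\[
r_1\le A_1+G_1-E_1\le A_1+\psi(\emptyset)-\psi(U_1).
\]
The definition of $\psi$ shows that
\[
\psi(\emptyset)-\psi(U_1)\le\min\{I(U_1;Y_1)+c,\ I(U_1;Y_1,\tilde Y)\}.
\]
For $\mathsf O=Y_1$ and $\mathsf O=(Y_1,\tilde Y)$ we have $A_1+I(U_1;\mathsf O)\le I(X_1;\mathsf O|U_2)$. Hence again $r_1\le D_1$.
\end{proof}

\subsection{Three choices of parameters}

\noindent\textbf{Choice 1, for $b\ge\frac75N_2$.} Take $W=0$ and $T=Y_2$. For $t\in[\frac35,1]$ and $\lambda=\frac7{10}$, put
\[
K_1=(I+t^{-1}H_{12}^\dagger H_{12})^{-1},\qquad \Sigma=I+H_{22}K_2H_{22}^\dagger,\qquad \Delta=\lambda(I+\Sigma).
\]
Then $\Xi=H_{12}K_1H_{12}^\dagger\preceq tI$, so $\delta_1\le N_2\log(1+t)$. Also $K_1\preceq K_1^*\preceq K_1/t$, and $K_1^*-K_1$ has rank at most $N_2$. Replacing $K_1^*$ by $K_1$ thus lowers each of the log-determinants $a_1,e_1,w_1$ by at most $N_2\log(1/t)$. So we may take $\tau=\tau'=N_2\log(1/t)$, and
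\begin{equation}\label{eq:c1}
\delta_1+\tau\le N_2\log(1+1/t)\le N_2\log\tfrac83.
\end{equation}

To estimate $\mathcal L$, write $X_{2p}=\Phi\zeta$ with $\zeta\sim\mathsf{CN}(0,I_m)$. Then
\[
\delta_2+\xi=I(\zeta,Z_2;Y_1,\hat Y|X_1,U_2).
\]
Since $\Theta\preceq I$, given $(X_1,U_2)$ the signal $Y_1$ is a degraded version of $\zeta+Z'$ with independent $Z'\sim\mathsf{CN}(0,I_m)$. Data processing gives
\[
\delta_2+\xi\le m+\log\big|\Delta+\tfrac12(I+\Sigma)\big|-\log|\Delta|\le N_2\log(2+1/\lambda).
\]

Next, $\Xi\preceq I$ implies
\[
A_2=\log|\Sigma+\Xi|-\log|I+\Xi|\ge\log|I+\Sigma|-N_2.
\]
We also have $\Cov(Y_2|U_1,U_2)=\Sigma+\Xi$, $\Cov(Y_2|X_1,Y_1)=\Sigma$ and $a_2=\log|\Sigma|$. Hence
\[
\delta_1+\kappa=\log|\Sigma+\Xi+\Delta|-A_2,\qquad \kappa'+a_2-A_2=\log|\Sigma+\Delta|-A_2.
\]
Both are at most $N_2\log(2(1+\lambda))$, because $\Sigma+\Xi+\Delta\preceq(1+\lambda)(I+\Sigma)$. Since $\delta_1,\delta_2\le N_2$,
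\begin{equation}\label{eq:c2}
\mathcal L\le N_2\log\max\{4+2/\lambda,\ 4+4\lambda\}=N_2\log\tfrac{48}7.
\end{equation}
Now $\frac{16}3<\frac{48}7<2^{14/5}$ and $\frac{48}7\cdot\frac83<2^{21/5}$. Thus \eqref{eq:c1} and \eqref{eq:c2} imply \eqref{eq:budget} for every $t\in[\frac35,1]$.

We also need a lower bound on $\Pi$. Put $u=1+t$ and $\Omega=I-\Theta+\Theta/u$. By \eqref{eq:K2}, $\Phi^\dagger\Phi\preceq\Omega\preceq I$, so $K_2\preceq\Phi\Omega^{-1}\Phi^\dagger\preceq I$. Therefore $\Cov V=I-\Phi\Omega^{-1}\Phi^\dagger$ is admissible in the maximization defining $\Pi$.

Let $\Gamma=\Phi^\dagger H_{22}^\dagger H_{22}\Phi$, so that $a_2=\log|I+\Gamma|$. For this $V$, using $I+\Xi\preceq uI$,
\[
I(V;Y_1|X_1)=f_2-a_2-\log|I+\Omega^{-1}\Theta|,\qquad
I(X_2;Y_2|U_1,V)\ge\log|I+\Omega^{-1}\Gamma/u|.
\]
Since $\Omega\succeq I/u$ and $\Omega+\Theta\preceq(1+1/u)I$, it follows that
\[
\Pi\ge f_2-a_2+\log|\Omega+\Gamma/u|-\log|\Omega+\Theta|\ge f_2-N_2\log(2+t).
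\]
As $\frac{13}5<2^{7/5}$, we have $\Pi\ge f_2-b$ at $t=\frac35$. Finally, $\Pi$ is continuous in $t$, being the maximum of a continuous function over a fixed compact set.

\medskip
\noindent\textbf{A common quantizer for Choices 2 and 3.} Let $\mathcal E\subseteq\mathbb C^{M_1}$ be a subspace containing the column space $\col K_1$. Let $W$ be the orthogonal projection of $X_1$ onto $\mathcal E^\perp$. Then $W$ is also the projection of $U_1$, and it is independent of $U_1-W$. Put
\[
\mathcal F=H_{12}\mathcal E+\col(H_{22}H_{21}^\dagger),\qquad k=\dim\mathcal F.
\]
By \eqref{eq:K2},
\begin{equation}\label{eq:covU}
\Cov(Y_2,U_2)=H_{22}(I-K_2^*)=H_{22}H_{21}^\dagger(I+H_{21}H_{21}^\dagger)^{-1}H_{21}.
\end{equation}
Also $\col\Cov V\subseteq\col(I-K_2)$. Consequently, given $W$, the cross-covariance of $Y_2$ with each of $U_1,X_1,V,U_2,Y_1$ has its columns in $\mathcal F$.

Let $Y^\circ$ be the $\mathcal F^\perp$-component of $Y_2$. Let $T$ be the $\mathcal F$-component minus $GY^\circ$, where $G$ makes $T$ and $Y^\circ$ uncorrelated given $W$. Then (A2) holds.

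Take $\Delta=\Cov(T|X_1,U_2,Y_1)$, so that $\xi=k$. The conditional covariances of $T$ appearing in $\kappa$ and $\kappa'$ dominate $\Delta$, so $\kappa,\kappa'\le k$. With \eqref{eq:V} and $A_2\ge a_2-\delta_1$, we obtain
\begin{equation}\label{eq:crude}
\mathcal L\le k+\delta_1+\delta_2,\qquad \Pi\ge f_2-\delta_1-\delta_2.
\end{equation}

\medskip
\noindent\textbf{Choice 2, for $b\ge2M$, where $M=\max(M_1,M_2)$.} Take $K_1=K_1^*$ and $\mathcal E=\mathbb C^{M_1}$, so that $W=0$. Then $\tau=\tau'=0$, $\delta_1,\delta_2\le M$ and $k\le2M$. By \eqref{eq:crude}, both \eqref{eq:budget} and $\Pi\ge f_2-b$ hold.

\medskip
\noindent\textbf{Choice 3, for $b\ge3N_1$.} Define $K_1$ in the same way as $K_2$, with the users exchanged. Then $\rank K_1\le N_1$ and $H_{11}K_1=H_{11}K_1^*$. Hence $\delta_1,\delta_2\le N_1$ and $\tau=0$. Take
\[
\mathcal E=\col K_1+\col\Cov(X_1,Y_1|Y_2)+\col\Cov(X_1,U_2|Y_2).
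\]
This gives (A1). Each summand has dimension at most $N_1$. For the last one, this follows from \eqref{eq:covU} and the independence of $X_1$ and $U_2$. Thus $k\le4N_1$.

To bound $\tau'$, observe that
\[
\Cov(Y|\tilde S_1)-\Cov(Y|U_1)=\operatorname{diag}\big(0,\ H_{12}(K_1^*-K_1)H_{12}^\dagger\big)\preceq I\preceq\Cov(Y|U_1).
\]
Therefore $\Cov(Y_1|Y_2,\tilde S_1)\preceq2\Cov(Y_1|Y_2,U_1)$, and
\[
I(X;Y|U_1)=I(X;Y_2|U_1)+I(X;Y_1|Y_2,U_1)\ge d_2+I(X;Y_1|Y_2,\tilde S_1)-N_1=w_1^+-2N_1.
\]
So we may take $\tau'=2N_1$. By \eqref{eq:crude}, $\mathcal L\le6N_1$ and $\mathcal L+\delta_1+\tau'\le9N_1$. Again both \eqref{eq:budget} and $\Pi\ge f_2-b$ hold.

\subsection{Completion of the proof}

For $b$ as in \eqref{eq:b}, at least one of the three choices applies. Indeed, if $b=3\min(N_1,N_2)$, use Choice 3 when $N_1\le N_2$ and Choice 1 otherwise. The same is true with the users exchanged.

Let $R\in\mathcal R_o(Q_1,Q_2)$ and $r=R-(b,b)$. Since $r_2\le f_2-b$, each choice provides parameters with $r_2\le\Pi$. By Lemma \ref{lem:gap}(i), $(0,r_2^+)$ is achievable, and by symmetry so is $(r_1^+,0)$. This settles the case in which $r_1\le0$ or $r_2\le0$.

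Suppose that $r_1,r_2>0$. We claim that $r+s(-1,1)$ is achievable for some $s\ge0$. For Choices 2 and 3 this is Lemma \ref{lem:gap}(iii). The same part applies to Choice 1 if $r_2\le\Pi$ at $t=1$. Otherwise $r_2=\Pi$ for some $t\in[\frac35,1]$ by continuity, and part (ii) applies.

By symmetry, $r+s'(1,-1)$ is achievable for some $s'\ge0$. The point $r$ lies on the segment between these two points, so it is achievable by time sharing. \hfill$\square$

\section{Proof of Theorem \ref{thm:lower}}

We use the following relations among the terms in \eqref{eq:terms}. We have $f_i\ge d_i$. Since $I(X;Y_j|Y_i,\sA)\ge a_j$ for $\sA\in\{\emptyset,\tilde S_i\}$, we have $w_0\ge g_i+a_j$ and $w_i\ge e_i+a_j$. Since $I(X;Y_j|\tilde S_i)\le d_j+\rank H_{ij}$, we have $w_i^+\ge w_i$ whenever $\rank H_{ij}\le N_i$, as in both examples below.

Let $\mathbf I_n$ denote a matrix of the required size with $I_n$ in its upper left corner and zeros elsewhere.

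\subsection{The bound $b'\ge\min\{M_1,M_2,N_1,N_2\}$}

Call this minimum $n$. Take $C_{12}=C_{21}=0$, $P=\epsilon^{-4}$, $H_{ii}=\sqrt{nP}\,\mathbf I_n$ and $H_{ij}=\sqrt{\epsilon nP}\,\mathbf I_n$, and let $\epsilon\to0$. Put $\gamma=\log(1/\epsilon)$. For $Q_i=\mathbf I_n/n$,
\[
a_i=n\gamma+o(1),\qquad g_i=4n\gamma+o(1),\qquad d_i\ge4n\gamma,\qquad e_i\ge3n\gamma.
\]
Hence $R_1=R_2=(a_1+g_1)/2$ lies in $\mathcal R_o$ for small $\epsilon$, and its sum rate is $5n\gamma+o(1)$. It suffices to show that the sum capacity is at most $5n\gamma-2n+o(1)$.

Rescale the inputs and collect the $D=n\ell$ active coordinates of a block. Then $Y_i=X_i+\sqrt\epsilon X_j+Z_i$, with average input power at most $P$ per coordinate. For independent $Z\sim\mathsf{CN}(0,I_D)$, define
\[
\phi_i(s)=\tfrac1Dh(\sqrt\epsilon X_i+\sqrt s\,Z)-\log\pi e,\qquad p_i(s)=2^{\phi_i(s)}.
\]
Costa's theorem \cite{Costa} says that the entropy power of a random vector with finite second moment plus white Gaussian noise is concave in the noise variance. Thus $p_i$ is concave on $(0,\infty)$. It is also positive and nondecreasing.

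We omit terms that vanish as $\ell\to\infty$. Fano's inequality gives
\begin{equation}\label{eq:L1}
R_i/n\le\log(1+P+\epsilon P)-\phi_j(1).
\end{equation}
Following \cite{Nam}, we may also give receiver $i$ the signal $S'=\sqrt\epsilon X_j+\sqrt v\,Z'$, where $Z'$ is independent standard noise. Take $v=\epsilon^{-1/2}$ and put $s_0=\epsilon(1+v)$, which tends to zero. Then
\[
\tfrac1Dh(Y_i|S')-\log\pi e\le\tfrac1Dh(Y_i-S')-\log\pi e=\phi_i(s_0)+\gamma.
\]
Let $S=\sqrt\epsilon X_j+Z_i$. The map $(S,S')\mapsto\big((vS+S')/(1+v),\,S-S'\big)$ preserves volume, and its two outputs are independent. Hence
\[
\tfrac1Dh(S|S')-\log\pi e=\phi_j\big(\tfrac v{1+v}\big)+\log(1+v)-\phi_j(v).
\]
Since $\ell R_i\le I(X_i;Y_i|S')=h(Y_i|S')-h(S|S')$, we obtain
\begin{equation}\label{eq:L2}
R_i/n\le\gamma+\phi_i(s_0)+\phi_j(v)-\phi_j\big(\tfrac v{1+v}\big)-\log(1+v).
\end{equation}
Adding \eqref{eq:L1} and \eqref{eq:L2} for both users gives
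\[
\frac{2(R_1+R_2)}n\le2\gamma+2\log(1+P+\epsilon P)+\sum_{i=1}^2\log\frac{p_i(s_0)\,p_i(v)}{(1+v)\,p_i(1)\,p_i(\frac v{1+v})}.
\]

The last ratio is invariant under scaling of $p_i$, so normalize $p_i(1)=1$. Write $p_i(s_0)=1-\theta(1-s_0)$ with $\theta\ge0$. Concavity and positivity give $p_i(v)\le1+\theta v$ and $p_i(\frac v{1+v})\ge\frac v{1+v}$. The ratio is therefore at most
\[
\big(1-\theta(1-s_0)\big)\Big(\theta+\frac1v\Big)\le\frac1{4(1-s_0)}+\frac1v=\frac14+o(1).
\]
Thus $R_1+R_2\le5n\gamma-2n+o(1)$, as required.

\subsection{The bound $b'\ge\nu/10$}

Assume by symmetry that $M_1\ge\nu$. Take
\[
H_{11}=\sqrt{\nu P}\,\mathbf I_\nu,\qquad H_{12}=\sqrt{\nu P}\,\mathbf I_\nu,\qquad H_{21}=0,\qquad H_{22}=0,\qquad C_{12}=0,\qquad C_{21}=\nu.
\]
For $Q_1=\mathbf I_\nu/\nu$,
\[
d_1=g_1=g_2=e_2=\nu\log(1+P),\qquad f_1=w_0=w_2=\nu\log(1+2P),\qquad a_1=e_1=f_1-d_1.
\]
Substitution shows that $(f_1,0)\in\mathcal R_o$.

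We use the following result of \cite{WO}. Consider a real Gaussian relay channel in which the relay and the destination both have SNR $P$ and independent noises, and are joined by a noiseless link of rate $R_0$. Its capacity is at most $\frac12\log(1+P)+R_0-a^*$, where $a^*$ solves
\[
R_0=2a^*+\sqrt{2a^*\ln2}\,\log e.
\]
For $R_0=\frac12$, we have $a^*>0.05$. The result is stated for a power constraint on each codeword, and it extends to an average constraint by expurgation and continuity in $P$.

One use of our channel amounts to $2\nu$ uses of this relay channel with $R_0=\frac12$. Hence every achievable rate satisfies $R_1\le\nu\log(1+P)+\nu-2\nu a^*$. Letting $P\to\infty$ gives $b'\ge2\nu a^*>\nu/10$. \hfill$\square$

\section{Proof of Theorem \ref{thm:gdof}}

The terms in \eqref{eq:terms} are monotone in $(Q_1,Q_2)$, and replacing $Q_i=I$ by $I/M_i$ changes them by $O(1)$. Also, $w_i^+\ge w_i-N_j$. By Theorem \ref{thm:main}, it suffices to find the exponents of the terms other than $w_i^+$ at $Q_i=I$.

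Let $A$ be a block matrix whose nonzero blocks are distinct matrices $H_{kl}$. The Cauchy--Binet formula expresses $|I+AA^\dagger|$ as the sum of the squared moduli of all square minors of $A$, including the empty one. A minor is a sum over matchings of its rows with its columns, and different matchings give different monomials in the entries of the $\bar H_{kl}$. So, unless the minor vanishes identically, the coefficient of its highest power of $\SNR$ is a nonzero polynomial. For almost all channels it follows that
\[
\log|I+AA^\dagger|=\Lambda_A\log\SNR+O(1),
\]
where $\Lambda_A$ is the largest weight of a matching and an entry of $H_{kl}$ has weight $\alpha_{kl}$.

Let $z_{kl}$ count the matched entries in block $H_{kl}$. The constraints on $z$ are exactly that no block row or block column is overused. This transportation program has an integral optimum, so its value is $\Lambda_A$.

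This evaluates $d_i$, $f_i$, $g_i$, $w_0$ and $s_i=I(X_i;\tilde S_i)$, the last having exponent $\Lambda(ij)$. It also evaluates $a_i=f_i-s_i$ and $e_i=I(X;Y_i,\tilde S_i)-s_i$. Finally,
\[
w_i+s_i=I(X;\,Y_i,\ Y_j-\tilde S_i,\ \tilde S_i).
\]
The noise in these three observations has a fixed positive definite covariance, which affects the mutual information by $O(1)$. Each channel matrix occurs once, with $H_{jj}$ and $H_{ij}$ in different block rows. The exponent is therefore $\Lambda_i$. \hfill$\square$

\begin{thebibliography}{12}
\bibitem{ETW} R. H. Etkin, D. N. C. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 12, 2008.
\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, no. 1, 1981.
\bibitem{TT} E. Telatar and D. Tse, ``Bounds on the capacity region of a class of interference channels,'' in \emph{Proc. IEEE ISIT}, 2007.
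\bibitem{KV} S. Karmakar and M. K. Varanasi, ``The capacity region of the MIMO interference channel and its reciprocity to within a constant gap,'' arXiv:1102.0267.
\bibitem{WT} I-H. Wang and D. N. C. Tse, ``Interference mitigation through limited receiver cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 5, 2011.
\bibitem{AAW} M. Ashraphijuo, V. Aggarwal, and X. Wang, ``On the capacity and degrees of freedom regions of MIMO interference channels with limited receiver cooperation,'' arXiv:1308.3310, 2013.
\bibitem{CEG} T. M. Cover and A. El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 5, 1979.
\bibitem{JK} X. Jin and Y.-H. Kim, ``The approximate capacity of the MIMO relay channel,'' arXiv:1509.01931.
\bibitem{WO} X. Wu and A. \"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 2, 2018; arXiv:1606.01374.
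\bibitem{Nam} J. Nam, ``On the high-SNR capacity of the Gaussian interference channel and new capacity bounds,'' arXiv:1506.03324.
\bibitem{Costa} M. H. M. Costa, ``A new entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol. 31, no. 6, 1985.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\end{thebibliography}

\end{document}
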